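\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcas}{\mathsf{RCA}_0^*}
\newcommand{\wkls}{\mathsf{WKL}_0^*}
\newcommand{\ea}{\mathsf{EA}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}^2_2}
\newcommand{\crt}{\mathsf{CRT}^2_2}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\cut}{\mathrm{I}^0_1}
\newcommand{\api}{\forall\Pi^0_3}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Den}{\mathrm{Den}}

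\title{Speedup and non-speedup for Ramsey-like principles over a weak base theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Ramsey-like principles for pairs, given by finitely many
forbidden patterns, are polynomially simulated by $\rcas$ with respect to $\api$
sentences. The answer depends only on the colours used by the patterns, and every
other true principle of this form has non-elementary speedup. The principles that
can be simulated can be simulated all at once, together with weak K\"onig's lemma,
stable Ramsey's theorem for pairs, and the free set and rainbow Ramsey theorems of
all arities. This extends theorems of Kowalik and of Ko\l{}odziejczyk and Sun.
In arbitrary arity, we give a criterion in terms of finite Ramsey numbers.
\end{abstract}

\section{Introduction}

The theory $\rcas$ of Simpson and Smith \cite{SS} arises from $\rca$ when
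$\Sigma^0_1$-induction is replaced by bounded induction and the totality of
exponentiation. If `infinite' is read as `unbounded', then Ramsey's theorem and its
consequences are $\api$-conservative over $\rcas$ \cite{KKY,FKK}. These principles
can still be told apart by how much they shorten proofs. A theory $T_1$ is
\emph{polynomially simulated} by $T_2$ with respect to a class $\Gamma$ if a
polynomial-time algorithm turns $T_1$-proofs of sentences in $\Gamma$ into
$T_2$-proofs of the same sentences. It has \emph{non-elementary speedup} over $T_2$
if no elementary function bounds the increase in size that is needed.

Ko\l{}odziejczyk, Wong and Yokoyama \cite{KWY} proved that $\rcas+\RT^2_2$ has
non-elementary speedup over $\rcas$ for $\Sigma_1$ sentences. Kowalik found the
opposite behaviour in the chain-antichain principle $\cac$, according to which
every partial order on $\nn$ has an unbounded chain or antichain.

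\begin{theorem}[{\cite[Theorem 1.4]{Ko}}]\label{thm:cac}
$\rcas$ polynomially simulates $\wkls+\cac$ with respect to $\api$ sentences.
\end{theorem}

Ko\l{}odziejczyk and Sun then settled the stable and cohesive forms of $\RT^2_2$.
Call $f\colon[\nn]^2\to2$ \emph{stable} if $f(x,\cdot)$ is eventually constant for
each $x$. The principle $\srt$ gives unbounded homogeneous sets for stable
colourings, and $\crt$ says that every colouring is stable on some unbounded set.
Let $\cut$ be the cut of those $m$ such that every unbounded set has an
$m$-element subset.

\begin{theorem}[\cite{KS}]\label{thm:ks}
$\rcas$ polynomially simulates $\rcas+\srt$ with respect to $\api$ sentences.
In contrast, $\rcas+\crt$ proves that $\cut$ is closed under exponentiation, and it
has non-elementary speedup over $\rcas$.
\end{theorem}

These results concern individual principles. Here we classify a whole family,
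taken from Patey's framework of Ramsey-like theorems \cite{Pa}. A \emph{pattern} is
a map $p\colon[\ell]^2\to k$ with $\ell\ge2$. Given a colouring $f$, a set
\emph{avoids} $p$ if it has no elements $x_0<\dots<x_{\ell-1}$ with
$f(x_i,x_j)=p(i,j)$ for all $i<j$. For finite sets $V,W$ of patterns, consider:
\begin{description}
\item[$\RT^2_k(V,W)$] \itshape If $D$ is unbounded, $f\colon[D]^2\to k$, and $D$
avoids all patterns in $V$, then some unbounded $H\subseteq D$ avoids all patterns
in $W$.
\end{description}
We call this principle \emph{tame} if for every $w\in W$ there is $p\in V$ with
$\ran(p)\subseteq\ran(w)$.

For example, a partial order colours $x<y$ by $0$, $1$ or $2$ according as
$x\prec y$, $y\prec x$ or neither. Transitivity forbids triangles with ranges
$\{0,1\}$, $\{0,2\}$ and $\{1,2\}$. Letting $W$ consist of the non-constant
triangles, we see that $\cac$ follows from a tame principle. The restriction of
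$\RT^2_2$ to colourings that avoid any one given pattern is also tame. The
Erd\H{o}s--Moser principle and $\RT^2_2$ are not, since for them $V=\emptyset$.

We also treat two families of higher arity. The free set theorem $\FS^r$ says that
for each $f\colon[\nn]^r\to\nn$ there is an unbounded $H$ with
$f(x)\notin H\setminus x$ for all $x\in[H]^r$. The rainbow Ramsey theorem
$\RRT^r_k$ says that if $f\colon[\nn]^r\to\nn$ takes each value at most $k$ times,
then $f$ is injective on $[H]^r$ for some unbounded $H$. Our main result is the
following.

\begin{theorem}\label{thm:main}
Let $T$ consist of $\wkls$, $\srt$, all tame principles $\RT^2_k(V,W)$, and all the
principles $\FS^r$ and $\RRT^r_k$. Then $\rcas$ polynomially simulates $T$ with
respect to $\api$ sentences.
\end{theorem}

This contains Theorem~\ref{thm:cac} and the first half of Theorem~\ref{thm:ks}.
No further true principle $\RT^2_k(V,W)$ can be added to $T$:

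\begin{theorem}\label{thm:wild}
If $\RT^2_k(V,W)$ is true and not tame, then $\rcas+\RT^2_k(V,W)$ has
non-elementary speedup over $\rcas$ with respect to $\Sigma_1$ sentences.
\end{theorem}

Next we allow arbitrary arity. A \emph{Ramsey-like principle} $\Ps$ is given by
universal sentences $\varphi,\chi$ in a finite relational signature containing $<$,
which always denotes the usual order. It says that every model of $\varphi$ on an
unbounded set has an unbounded substructure satisfying $\chi$. For true $\Ps$, let
$R_\Ps(m)$ be the least $R$ such that every $R$-element model of $\varphi$ has an
$m$-element substructure satisfying $\chi$. Write $2_n$ for a tower of $n$ twos and
$F^{(j)}$ for the $j$-th iterate of $F$, and put
\[
F_\Ps(m)=m\,(R_\Ps(m)+1),\qquad G_\Ps(n)=\log^*F_\Ps^{(2_n)}(1).
\]

\begin{theorem}\label{thm:general}
Let $\Ps$ be a true Ramsey-like principle.
\begin{enumerate}[(a)]
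\item The theories $\wkls+\Ps$, $\rcas+\Ps$ and
$\rcas+{}$`$\cut$ is closed under $R_\Ps$' polynomially simulate each other with
respect to $\api$ sentences.
\item There are a constant $c$ and $\Sigma_1$ sentences $\sigma_n$ which have proofs
of size polynomial in $n$ in $\rcas+\Ps$, while each proof of $\sigma_n$ in $\rcas$
has size at least $G_\Ps(n)^{1/c}$.
\item Suppose that, for some $d$, $\mathsf{I}\Delta_0+\exp$ proves that
$F_\Ps^{(2_n)}(1)\le2_{n^d+d}$ whenever the right-hand side exists. Then $\rcas$
polynomially simulates $\wkls+\Ps$ with respect to $\api$ sentences.
\end{enumerate}
\end{theorem}

So a polynomial bound on $G_\Ps$ is necessary for polynomial simulation, and a
provable one is sufficient. Beyond pairs we do not obtain a dichotomy between
polynomial simulation and non-elementary speedup; see Question~\ref{q}.

The simulations in \cite{Ko,KS} use forcing interpretations, a method due to Avigad
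\cite{Av}. We use Herbrand's theorem inside $\rcas$ instead, which requires no
ultrapower and no case distinction on $\Sigma^0_1$-induction. Several ingredients
are known. Our dense sets are a variant of those of Paris \cite{Paris}, as developed
in \cite{BW,PY}. Proving consistency on a cut by cut elimination is a standard
device; see \cite{Pu} and \cite[Corollary 3.2]{KS}. The link between Ramsey numbers
and closure properties of $\cut$ comes from \cite{KWY,FKK}, and the splitting of
finite sets in Section~\ref{sec:card} follows the generic cut arguments of
\cite{KWY,Ko}. The upper bound for tame principles is an explicit ordered version
of the multicolour theorem of Erd\H{o}s and Hajnal \cite{EH}. The idea of handling
$\srt$ by counting colour changes is from \cite{KS}.

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:dense} proves a
simulation theorem for arbitrary $\forall\exists\Pi^0_2$ axioms.
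Section~\ref{sec:ramsey} applies it to Ramsey-like principles, proves the finite
bounds, and derives the three theorems.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{HP} for fragments of arithmetic and to \cite{Pu} for proof size.
We write $\ea$ for $\mathsf{I}\Delta_0+\exp$. Let $2_0(x)=x$,
$2_{j+1}(x)=2^{2_j(x)}$ and $2_j=2_j(1)$, and let $\log^*x$ be the greatest $j$ with
$2_j\le x$.

In auxiliary formulas we allow a function symbol $2^x$, and \emph{bounded} means
$\Delta^0_0$ in this language. The symbol can be eliminated from proofs in
polynomial time. The truth of a bounded formula at numbers $\le b$ depends only on
the parts of its set parameters below $2_d(b)$, for a constant $d$. In $\ea$, set
variables range over coded finite sets.

The theory $\rcas$ proves $\Sigma^0_1$-collection \cite{SS}. It also proves that
$\cut$ is closed under multiplication \cite[Proposition 2.2]{Ko}, and that $2_m$
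exists for all $m\in\cut$. Its extension $\wkls$ by weak K\"onig's lemma proves
$\Sigma^0_1$-separation, which in turn yields that lemma and
$\Delta^0_1$-comprehension; see \cite[Section 4.2]{Ko}. We may therefore
axiomatize $\wkls$ by finitely many sentences of two kinds. The first are universal
closures of bounded formulas, including the equality axioms, which $\ea$ proves for
finite sets. The second are instances of separation, that is, universal closures of
\begin{equation}\label{eq:sep}
\begin{split}
&\exists x,y_1,y_2\,\bigl(\varphi_1(x,y_1)\wedge\varphi_2(x,y_2)\bigr)\ \vee\\
&\exists Y\,\forall u\,\forall x,y\le u\,\bigl((\varphi_1(x,y)\to x\in Y)\wedge
(\varphi_2(x,y)\to x\notin Y)\bigr),
\end{split}
\end{equation}
where $\varphi_1,\varphi_2$ are bounded and may have parameters.

Proofs are in a Hilbert-style calculus, and their size is the number of symbols.
Numerals are binary unless stated otherwise. We use four standard facts.

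\begin{enumerate}[(F1)]
\item True instances of a fixed, naturally formalized polynomial-time predicate,
such as the proof predicate of a finite theory, have $\ea$-proofs constructible in
polynomial time \cite{Pu}.
\item There is a formula
$\psi_0(e)=\exists X\,\exists x\,\forall u\,\exists v\,\theta$, with $\theta$
bounded, such that from a $\api$ sentence $\gamma$ one can construct in polynomial
time an $\rcas$-proof of $\gamma\leftrightarrow\neg\psi_0(\ulcorner\gamma\urcorner)$.
This is the usual partial truth definition \cite[Section 3]{Pu}.
\item If an extension of $\ea$ proves that a formula $J$ defines a cut, then its
proofs of `$2_n$ exists and $J(2_n)$' can be constructed in time polynomial in $n$
\cite[Section 3]{Pu}.
\item For some constant $c$, $\ea$ proves the following. Suppose that a finite set
of universal sentences has a refutation of size at most $n$ in logic without
equality, and that $2_{cn}$ exists. Then some set of closed instances of these
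sentences, of total size at most $2_{cn}$, is propositionally unsatisfiable.
\end{enumerate}

Fact (F4) is Herbrand's theorem with the bound given by cut elimination
\cite[Section V.5]{HP}, \cite[Section 5]{Pu}. Lowering the cut rank by one is an
elementary operation that $\ea$ verifies. It is applied $O(n)$ times, and the
number $2_{cn}$ makes this a bounded recursion.

\section{Dense sets}\label{sec:dense}

An \emph{$\exists\Pi^0_2$ formula} has the form
$\beta=\exists\bar Y\,\exists\bar y\,\forall u\,\exists v\,\delta$ with $\delta$
bounded. Its universal closure is a \emph{$\forall\exists\Pi^0_2$ sentence}.

\begin{definition}
A nonempty finite set $s$ \emph{secures} $\beta$, at given values of the free
variables, if there are finite sets $\bar Y$ and numbers $\bar y\le\min s$ such that
$\forall u\le a\,\exists v\le b\,\delta$ holds for all $a<b$ in $s$.
\end{definition}

Every nonempty subset of $s$ then secures $\beta$ with the same witnesses. We regard
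a finite disjunction of $\exists\Pi^0_2$ formulas as one such formula, by adding a
set variable that selects a disjunct. Thus $s$ secures the disjunction if it secures
some disjunct. In particular, \eqref{eq:sep} is $\exists\Pi^0_2$.

\begin{lemma}[$\rcas$]\label{lem:thin}
If $\beta$ holds and $A$ is unbounded, then $A$ has an unbounded subset all of whose
nonempty finite subsets secure $\beta$.
\end{lemma}

\begin{proof}
Fix witnesses $\bar Y,\bar y$. Let $g(a)$ be the least $b\in A$ above $a$ with
$\forall u\le a\,\exists v\le b\,\delta$. It exists by $\Sigma^0_1$-collection. Take
the orbit under $g$ of an element of $A$ above $\bar y$. The orbit exists by
$\Delta^0_1$-comprehension, and it is unbounded because it has no greatest element.
Each of its nonempty finite subsets secures $\beta$, with sufficiently long initial
segments of $\bar Y$ as witnesses.
\end{proof}

Fix a finite list $\alpha$ of $\forall\exists\Pi^0_2$ sentences, and let
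$\mathcal A$ consist of $\alpha$ and our separation axioms. For nonempty finite $s$,
put $s^-=\{b\in s: b>2^{\min s}\}$.

\begin{definition}\label{def:dense}
A finite set $s$ is \emph{$0$-dense} if it is nonempty. It is \emph{$(j+1)$-dense}
if it is nonempty and
\begin{enumerate}[(i)]
\item $s^-$ is $j$-dense;
\item for each sentence $\forall\bar X\,\forall\bar x\,\beta$ in $\mathcal A$, all
finite $\bar X$ and all $\bar x\le\min s$, some $j$-dense subset of $s$ secures
$\beta(\bar X,\bar x)$.
\end{enumerate}
The formula $\Den_\alpha(j)$ says that every unbounded set has a $j$-dense finite
subset.
\end{definition}

The set quantifiers here can be restricted to subsets of $[0,2_d(\max s)]$, for a
constant $d$. So the family of $j$-dense subsets of $s$ is defined by a bounded
recursion on $j$, and density is expressed by a bounded formula. By induction on
$j$, finite supersets of $j$-dense sets are $j$-dense. By (i), it follows that
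$(j+1)$-dense sets are $j$-dense.

The next lemma is the usual compactness argument for density; compare \cite{PY}.

\begin{lemma}\label{lem:cut}
$\wkls+\alpha$ proves that $\Den_\alpha$ defines a cut.
\end{lemma}

\begin{proof}
Only closure under successor needs an argument. Assume $\Den_\alpha(j)$, let $A$ be
unbounded, and put $s_b=A\cap[0,b]$ for $b\ge\min A$. Definition~\ref{def:dense}
imposes a standard finite number of requirements on $s_b$, and each persists as $b$
grows. So it is enough to meet each of them for some $b$. For (i), apply
$\Den_\alpha(j)$ to $A\setminus[0,2^{\min A}]$.

Suppose that (ii) fails for $\beta$ and every $b$. A counterexample
$(\bar X,\bar x)$ for $s_b$ is also one for all earlier $s_{b'}$, and whether it is
one depends on an initial segment of $\bar X$ of computable length. Let a binary
string describe first $\bar x\le\min A$ and then initial segments of $\bar X$. The
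strings that are counterexamples for all the $b$ which they are long enough to
decide form an infinite tree. A path gives $\bar X,\bar x$ such that no $j$-dense
subset of $A$ secures $\beta(\bar X,\bar x)$. But $\beta(\bar X,\bar x)$ holds, so
this contradicts Lemma~\ref{lem:thin} and $\Den_\alpha(j)$.
\end{proof}

The main point is that a sufficiently dense set can serve in place of a model for
proofs of a given size.

\begin{lemma}\label{lem:herbrand}
Let $\psi(e)$ be an $\exists\Pi^0_2$ formula with $e$ as its only free variable.
There is a constant $c$ such that $\ea$ proves the following. If $\wkls+\alpha$ has
a proof of size at most $n$ of $\neg\psi$ at the numeral for $e$, and $K=2_{n^c}$
exists, then no $K$-dense set secures $\psi(e)$.
\end{lemma}

\begin{proof}
\emph{Skolemization.} We first remove the bounded quantifiers from the axioms and
from $\psi$, working from the inside out. Suppose that $\eta(w,\bar z)$ has been
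replaced by a quantifier-free formula $\eta^*$, where $\bar z$ may include set
variables. Take a new function symbol $\mu$, replace $\exists w\le t\,\eta$ by
$\eta^*(\mu(t,\bar z),\bar z)$, and add the axioms
\[
\mu(w',\bar z)\le w',\qquad
w\le w'\wedge\eta^*(w,\bar z)\to\eta^*(\mu(w',\bar z),\bar z).
\]
The intended value of $\mu(w',\bar z)$ is the least $w\le w'$ satisfying $\eta$, or
$0$ if there is none. The \emph{basic symbols} are $0,1,+,\cdot,2^x$, the symbols
$\mu$, and a constant for the empty set. When they have their intended values and
set variables range over finite sets, each $\eta^*$ is equivalent to $\eta$, and all
axioms not coming from $\mathcal A$ are true.

Next, replace each sentence $\forall\bar X\,\forall\bar x\,\beta$ of $\mathcal A$,
where $\beta=\exists\bar Y\,\exists\bar y\,\forall u\,\exists v\,\delta$, by the
universal closure of
\begin{equation}\label{eq:skolem}
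\delta^*\bigl(\bar X,\bar x,\bar Y_\beta(\bar X,\bar x),
\bar y_\beta(\bar X,\bar x),u,v_\beta(\bar X,\bar x,u)\bigr),
\end{equation}
with new Skolem symbols $\bar Y_\beta,\bar y_\beta,v_\beta$. Treat $\psi(e)$ in the
same way, with $\bar X,\bar x$ empty. By adding trivial conjuncts, we may assume
that all the displayed arguments occur in $\delta^*$. We regard $=$ as an ordinary
relation symbol and add no equality axioms for the new symbols.

The resulting universal theory depends on $e$ only through one numeral, and it
implies $\wkls+\alpha+\psi(e)$ in logic without equality. So it has a refutation of
size $n^{O(1)}$. By (F4), for a suitable $c$, there is a propositionally
unsatisfiable set $\Gamma$ of closed instances of its axioms containing $N\le K/2$
terms. List these terms as $t_1,\dots,t_N$, each after its subterms.

\emph{Evaluation.} Suppose that $s$ is $K$-dense and secures $\psi(e)$. We assign
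values to the terms and choose $s=s_0\supseteq s_1\supseteq\dots\supseteq s_N$ so
that $s_i$ is $(K-2i)$-dense and the numerical values among those of
$t_1,\dots,t_i$ are at most $\min s_i$. Some pairs $(\beta,\bar\tau)$, where
$\bar\tau$ is a tuple of evaluated terms, will have a \emph{record}. It consists of
witnesses $\bar Y,\bar y$ with which the current set secures $\beta$ at the values
of $\bar\tau$. Records remain valid when the set shrinks. Initially only $\psi$ has
one.

If the outermost symbol of $t_{i+1}$ is basic, apply its intended interpretation to
the values of the arguments, and put $s_{i+1}=s_i^-$. A numerical value obtained in
this way is at most $2^{\min s_i}+1\le\min s_{i+1}$.

Otherwise $t_{i+1}$ is a component of $\bar Y_\beta(\bar\tau)$ or
$\bar y_\beta(\bar\tau)$, or it is $v_\beta(\bar\tau,t)$. If $(\beta,\bar\tau)$ has
a record, let $s'=s_i$. If not, clause (ii) gives a $(K-2i-1)$-dense
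$s'\subseteq s_i$ securing $\beta$ at the values of $\bar\tau$, and we record its
witnesses. Put $s_{i+1}=(s')^-$. A component of $\bar Y_\beta(\bar\tau)$ or
$\bar y_\beta(\bar\tau)$ takes its value from the record. For
$v_\beta(\bar\tau,t)$, the value $u$ of $t$ is at most $\min s'$, and
$\min s'<\min s_{i+1}$ are elements of $s'$. Hence some $v\le\min s_{i+1}$ satisfies
$\delta$ with $u$ and the recorded witnesses. We take it as the value.

All numbers and sets chosen are elementarily bounded in $\max s$. If we always make
the least choice, the construction is a bounded recursion and is available in
$\ea$. Now give each atomic sentence in $\Gamma$ the truth value determined by the
values of its terms. The instances of \eqref{eq:skolem} are true by the choice of
the values $v$. The other instances are true because basic symbols have their
intended values. So $\Gamma$ is satisfiable, a contradiction.
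\end{proof}

\begin{theorem}\label{thm:dense}
For every finite list $\alpha$ of $\forall\exists\Pi^0_2$ sentences, the theories
\[
\wkls+\alpha\qquad\text{and}\qquad\rcas+\{\Den_\alpha(2_n):n\in\omega\}
\]
polynomially simulate each other with respect to $\api$ sentences. Here $n$ is
written in unary, and $\Den_\alpha(2_n)$ includes the claim that $2_n$ exists.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cut} and (F3), proofs of $\Den_\alpha(2_n)$ in $\wkls+\alpha$ can
be constructed in time polynomial in $n$. This gives one simulation.

For the other, apply Lemma~\ref{lem:herbrand} to the formula $\psi_0$ of (F2). If
$\psi_0(e)$ and $\Den_\alpha(K)$ hold, then by Lemma~\ref{lem:thin} some $K$-dense
set secures $\psi_0(e)$. So $\rcas$ proves the following single sentence:
\begin{quote}
for all $e$ and $n$, if $\wkls+\alpha$ has a proof of $\neg\psi_0(e)$ of size at
most $n$, and $\Den_\alpha(2_{n^c})$ holds, then $\neg\psi_0(e)$.
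\end{quote}
Given a proof of a $\api$ sentence $\gamma$ in $\wkls+\alpha$, use (F2) to extend it
to a proof of $\neg\psi_0(\ulcorner\gamma\urcorner)$, of size $n$, say. By (F1),
construct an $\rcas$-proof that this is such a proof. The displayed sentence and the
axiom $\Den_\alpha(2_{n^c})$ yield $\neg\psi_0(\ulcorner\gamma\urcorner)$, and (F2)
yields $\gamma$. Each step takes polynomial time.
\end{proof}

\section{Ramsey-like principles}\label{sec:ramsey}

By Theorem~\ref{thm:dense}, it remains to find short proofs that dense sets exist.
We first reduce density to cardinality, and then estimate the cardinalities.

\subsection{From cardinality to density}\label{sec:card}

An elementary function $F$ is a \emph{bound} for $\alpha$ if $\ea$ proves that $F$
is nondecreasing, that $F(m)\ge2m$, and that the following holds for each sentence
$\forall\bar X\,\forall\bar x\,\beta$ of $\alpha$. For all $m\ge1$, all finite
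$\bar X$ and all $\bar x$, every set with at least $F(m)$ elements has an
$m$-element subset securing $\beta(\bar X,\bar x)$. A set is \emph{sparse} if
$2^a<b$ for all its elements $a<b$.

\begin{lemma}\label{lem:bound}
Let $F$ be a bound for $\alpha$. Then $\ea$ proves that every sparse set with at
least $F^{(j)}(1)$ elements is $j$-dense. Consequently, $\rcas$ proves that
$F^{(j)}(1)\in\cut$ implies $\Den_\alpha(j)$.
\end{lemma}

\begin{proof}
First, $2m$ is a bound for the separation axioms. Take consecutive $m$-element
blocks $s_0<s_1$ and let $a=\max s_0$. If the first disjunct of \eqref{eq:sep} has
witnesses $\le a$, then $s_1$ secures it. If not, $s_0$ secures the second disjunct
with $Y=\{x\le a:\exists y\le a\,\varphi_1(x,y)\}$.

Now use induction on $j$ for the subsets of a given sparse set. The case $j=0$ is
clear. Let $m=F^{(j)}(1)$ and $|s|\ge F(m)$. Then $|s^-|=|s|-1\ge m$, which gives
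clause (i), and the definition of a bound gives clause (ii). For the last claim,
note that every unbounded set has an unbounded sparse subset, by
Lemma~\ref{lem:thin} applied to $\forall u\,\exists v\,(v>2^u)$.
\end{proof}

Let $\Ps$ be a true Ramsey-like principle given by $\varphi,\chi$. Then $\ea$ proves
that $R_\Ps$ is total and elementarily bounded. To see this, let $\ell$ exceed all
arities and the number of variables in $\varphi$ and $\chi$. Call a structure
uniform if all increasing tuples of any given length have the same atomic type. A
uniform structure with at least $\ell$ elements has the same $\ell$-element
substructure as a uniform structure on $\omega$. As $\Ps$ is true, it satisfies
$\chi$ if it satisfies $\varphi$, and verifying this is a finite check. The finite
Ramsey theorem for fixed arity, which is provable in $\ea$, supplies large uniform
substructures.

We write $\Ps$ as the universal closure, over $D$ and the relations, of
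\begin{equation}\label{eq:P}
\begin{split}
&\exists y\,\forall u\,(u>y\to u\notin D)\ \vee\
\exists y\,\bigl(D\cap[0,y]\nvDash\varphi\bigr)\ \vee\\
&\exists H\,\forall u\,\exists v\,\bigl(u<v\wedge v\in H\wedge
H\cap[0,u]\subseteq D\wedge H\cap[0,u]\vDash\chi\bigr).
\end{split}
\end{equation}

\begin{lemma}[$\ea$]\label{lem:P}
Let $m,R\ge1$, and suppose that each $R$-element model of $\varphi$ has an
$m$-element substructure satisfying $\chi$. Then every set with at least $m(R+1)$
elements has an $m$-element subset securing \eqref{eq:P}. This holds uniformly in a
code for $\varphi,\chi$. In particular, $F_\Ps$ is a bound for $\Ps$.
\end{lemma}

\begin{proof}
Take consecutive $m$-element blocks $s_0<\dots<s_R$. If $D$ misses some interval
$(\min s_i,\max s_i]$, then $s_i$ secures the first disjunct with $y=\min s_i$.
Otherwise choose $d_i\in D\cap(\min s_i,\max s_i]$ for $i<R$. If
$\{d_i:i<R\}\nvDash\varphi$, then $s_R$ secures the second disjunct with
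$y=d_{R-1}$. In the remaining case some $m$-element $H\subseteq\{d_i:i<R\}$
satisfies $\chi$, and $\{\max s_i:d_i\in H\}$ secures the third disjunct. Indeed, if
$a<b=\max s_i$ are in this set, then $v=d_i$ works for all $u\le a$.
\end{proof}

\begin{lemma}\label{lem:closure}
$\rcas+\Ps$ proves that $\cut$ is closed under $R_\Ps$.
\end{lemma}

\begin{proof}
Let $1\le m\in\cut$ and $R=R_\Ps(m)$. There is a model of $\varphi$ on $[0,R-1)$
with no $m$-element substructure satisfying $\chi$. If $R\notin\cut$, take an
unbounded $D$ with no $R$-element subset. The map $a\mapsto|D\cap[0,a)|$ embeds $D$
into $[0,R-1)$, so we can pull the model back to $D$. By $\Ps$, some unbounded
$H\subseteq D$ satisfies $\chi$. Since $m\in\cut$, the set $H$ has an $m$-element
subset, a contradiction.
\end{proof}

\subsection{Finite combinatorics}

The upper bounds for pairs come from one lemma in the style of \cite{EH}. Fix a
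colouring $f\colon[X]^2\to k$, a nonempty set $S$ of colours, and $m=2^\lambda$ with
$\lambda\ge1$. A pair $(A,B)$ of disjoint sets is \emph{poor} if there is $i\in S$
such that each $a\in A$ is joined in colour $i$ to at most $|B|/(2m)$ elements of
$B$.

\begin{lemma}[$\ea$]\label{lem:poor}
Let $C\ge1$. Suppose that, for every $K\ge1$, each $Z\subseteq X$ with $|Z|\ge CK$
contains a poor pair with $|A|,|B|\ge2K$. If $|X|\ge C^{k\lambda}$, then some
$m$-element subset of $X$ omits a colour from $S$.
\end{lemma}

\begin{proof}
Let $h_i(Z)$ be the greatest size of a subset of $Z$ with no pair of colour $i$, and
let $h(Z)=\prod_{i\in S}h_i(Z)$. Suppose that $h_i(X)<m$ for all $i\in S$. We show
by induction on $j$ that $|Z|\ge C^j$ implies $h(Z)\ge2^j$. For $j=k\lambda$ this
contradicts $h(X)<m^k$.

The case $j=0$ is clear. If $|Z|\ge C^{j+1}$, take a pair $(A,B)$ in $Z$ that is
poor for the colour $i$, with $|A|,|B|\ge2C^j$. Let $Y\subseteq A$ witness $h_i(A)$,
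and delete from $B$ all elements joined to an element of $Y$ in colour $i$. Since
$|Y|<m$, the remaining set $B'$ has at least $|B|/2\ge C^j$ elements. We have
$h_i(Z)\ge h_i(A)+h_i(B')$, and $h_{i'}(Z)\ge\max(h_{i'}(A),h_{i'}(B'))$ for the
other colours $i'$. Hence $h(Z)\ge h(A)+h(B')\ge2^{j+1}$.
\end{proof}

A \emph{change} for $x\in X$ is a pair $a<a^+$ of consecutive elements of $X$ such
that $x<a$ and $f(x,a)\ne f(x,a^+)$.

\begin{lemma}[$\ea$]\label{lem:eh}
Let $t\ge2$, $\lambda\ge2_2(t)$, $m=2^\lambda$, $|X|\ge2^{\lambda^3}$ and
$f\colon[X]^2\to k$.
\begin{enumerate}[(a)]
\item If $k\le t$ and $X$ avoids a pattern $p\colon[\ell]^2\to k$ with $\ell\le t$,
then some $m$-element subset of $X$ omits a colour from $\ran(p)$.
\item If $k=2$ and each $x\in X$ has fewer than $m$ changes, then $X$ has a
homogeneous $m$-element subset.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S=\ran(p)$, $q=2m$ and $C=2\ell^2q^{\ell-1}$. Then
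$C\le q^\ell\le2^{2\lambda t}$, so
$C^{k\lambda}\le2^{2t^2\lambda^2}\le2^{\lambda^3}$. It suffices to check the
hypothesis of Lemma~\ref{lem:poor}.

Given $|Z|\ge CK$, choose blocks $Z_0<\dots<Z_{\ell-1}$ in $Z$ of size
$2\ell q^{\ell-1}K$. We try to choose points $x_i\in Z_i$ realizing $p$. At stage
$i$, each $Z_j$ with $j\ge i$ will have at least $2\ell q^{\ell-1-i}K$ elements, all
joined to $x_0,\dots,x_{i-1}$ as $p$ prescribes. If some $x\in Z_i$ is joined in
colour $p(i,j)$ to more than $|Z_j|/q$ elements of $Z_j$ for every $j>i$, put
$x_i=x$ and shrink each $Z_j$ to these elements. Since $X$ avoids $p$, this fails at
some stage $i<\ell-1$. Then at least $|Z_i|/\ell\ge2K$ elements of $Z_i$ fail for
the same $j$, and together with $Z_j$ they form the required poor pair.

(b) Let $S=\{0,1\}$ and $C=4m+8$, so that $C^{2\lambda}\le2^{\lambda^3}$. Given
$|Z|\ge CK$, let $L$ consist of the first $8K$ elements of $Z$, and take $2m$
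consecutive blocks of size $2K$ after $L$. For each $x\in L$, the function
$f(x,\cdot)$ is constant on at least half of the blocks. So there is a block $B$ on
which it is constant for at least $4K$ elements $x\in L$. At least $2K$ of these
give the same constant, and with $B$ they form a poor pair. Apply
Lemma~\ref{lem:poor}.
\end{proof}

We view $\FS^r$ as the Ramsey-like principle about graphs of partial functions on
$r$-element sets, and $\RRT^r_k$ as the one about equivalence relations on
$r$-element sets with classes of size at most $k$. These forms imply the ones in the
introduction. Each of them, and each tame principle, is specified by finite data. We
code the data by a number $e$ that is at least as large as the parameters $r,k$ and
the sizes of the patterns. The set $\mathcal T$ of these codes is decidable in
polynomial time. Let $\Ps(e)$ be a single formula expressing the principle with code
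$e$. The corresponding axioms of the theory $T$ are its instances for
$e\in\mathcal T$.

\begin{lemma}[$\ea$]\label{lem:tame}
If $t\ge2$, $e\in\mathcal T$ and $e\le t$, then $R_{\Ps(e)}(2_3(t))\le2_3(3t)$.
\end{lemma}

\begin{proof}
Put $\lambda=2_2(t)$ and $m=2^\lambda=2_3(t)$.

Consider first a tame principle $\RT^2_k(V,W)$. Start with a set avoiding $V$ that
has $2^{\lambda^{3^t}}$ elements; this number is $2_2(6^t)\le2_3(3t)$. As long as
the set of colours occurring on the current set includes $\ran(p)$ for some
$p\in V$, apply Lemma~\ref{lem:eh}(a) to remove a colour of $p$. Each step replaces
the logarithm of the size by its cube root. After at most $k\le t$ steps we stop
with at least $m$ elements, whose set of colours includes no $\ran(p)$ with
$p\in V$. By tameness, it includes no $\ran(w)$ with $w\in W$. So the final set
avoids $W$.

For $\RRT^r_k$, call a set bad if it is the union of two distinct equivalent
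$r$-element sets. For $\FS^r$, call $x\cup\{f(x)\}$ bad if $f(x)$ is defined and
lies outside $x$, and put $k=1$. In both cases an $M$-element structure has at most
$kM^r$ bad sets, each with at least $r+1$ elements. The average number of bad sets
inside an $m$-element subset is at most $kM^r(m/M)^{r+1}$. For $M=2_3(3t)$ we have
$M\ge m^{t+2}>km^{r+1}$, so this average is less than $1$.
\end{proof}

For the lower bound we use Erd\H{o}s's random colouring.

\begin{lemma}\label{lem:random}
If $\Ps=\RT^2_k(V,W)$ is true and not tame, then for some constant $d$, $\ea$ proves
that $R_\Ps(dm)>2^m$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Choose $w\in W$, on $\ell$ points, such that $S=\ran(w)$ includes no $\ran(p)$ with
$p\in V$. Every colouring with colours from $S$ avoids $V$. Put
$q=|S|^{\binom\ell2}$ and $d=q\ell^4$. Colour the pairs from a $2^m$-element set
independently and uniformly from $S$.

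In a set of size $x=dm$, take a maximal family of $\ell$-element subsets of which no
two share a pair. Each member shares a pair with at most
$\binom\ell2\binom{x-2}{\ell-2}$ subsets of size $\ell$. So the family has at least
\[
\frac{\binom x\ell}{\binom\ell2\binom{x-2}{\ell-2}}
=\frac{2x(x-1)}{\ell^2(\ell-1)^2}\ge\frac{x^2}{\ell^4}=qdm^2
\]
members. They realize $w$ independently, each with probability $1/q$. Hence the set
avoids $w$ with probability at most $(1-1/q)^{qdm^2}<2^{-dm^2}$. There are at most
$2^{dm^2}$ sets of size $dm$, so for some colouring none of them avoids $w$. This is
a count of finite colourings and can be carried out in $\ea$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ consist of $\srt$ and the sentence
\[
\rho:\qquad\forall e\,\bigl(e\in\mathcal T\wedge2_3(e)\in\cut\to\Ps(e)\bigr).
\]
If $e\in\mathcal T$ has binary length $n$, then $2_3(e)\le2_{n+3}$. So by (F1) and
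(F3), the axiom $\Ps(e)$ can be derived from $\rcas+\rho$ in time polynomial in $n$.
It therefore suffices to simulate $\wkls+\alpha$.

For $m\ge1$, let $t$ be least such that $t\ge2$ and $m\le2_3(t)$, and put
$Q(m)=2_3(4t)$. We claim that $Q$ is a bound for $\alpha$. Let $|s|\ge Q(m)$.

The sentence $\rho$ is the universal closure of the disjunction of
$e\notin\mathcal T$, the formula \eqref{eq:P} for $\Ps(e)$, and
\[
\exists Z\,\forall u\,\exists v\,\bigl(u<v\wedge v\in Z\wedge
|Z\cap[0,u]|<2_3(e)\bigr).
\]
If $e\notin\mathcal T$, every nonempty set secures the first of these. If
$m\le2_3(e)$, any $m$-element $s'\subseteq s$ secures the last, with $Z=s'$.
Otherwise $e\in\mathcal T$ and $e\le t$. Then Lemmas~\ref{lem:tame} and~\ref{lem:P}
apply, because $m\,(2_3(3t)+1)\le Q(m)$.

The principle $\srt$ is the universal closure of
\[
\begin{split}
&\exists x\,\forall u\,\exists v\,\bigl(v\ge u\wedge v>x\wedge
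f(x,v)\ne f(x,v+1)\bigr)\ \vee\\
&\exists H\,\forall u\,\exists v\,\bigl(u<v\wedge v\in H\wedge
H\cap[0,u]\text{ is homogeneous}\bigr).
\end{split}
\]
Suppose that some $x\in s$ has $m$ changes $a<a^+$ in $s$. Each interval $[a,a^+)$
contains a $v$ with $f(x,v)\ne f(x,v+1)$, so the set of their left endpoints secures
the first disjunct. If there is no such $x$, apply Lemma~\ref{lem:eh}(b) with
$\lambda=2_2(t)$, noting that $2^{\lambda^3}\le Q(m)$. It gives a homogeneous
$m$-element $H\subseteq s$, and $H$ secures the second disjunct. This proves the
claim.

For $j\ge1$ we have $Q^{(j)}(1)=2_3(2\cdot4^j)$. So, provably in $\ea$,
\[
Q^{(2_n)}(1)=2_4(2\cdot2_n+1)\le2_{n+6}
\]
whenever $2_{n+6}$ exists. By (F3), $\rcas$-proofs of $2_{n+6}\in\cut$ can be
constructed in time polynomial in $n$. By Lemma~\ref{lem:bound}, so can proofs of
$\Den_\alpha(2_n)$. Theorem~\ref{thm:dense} finishes the argument.
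\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $M_n=F_\Ps^{(2_n)}(1)$.

(a) By Lemma~\ref{lem:closure}, it is enough to simulate $\wkls+\Ps$ in the third
theory. That theory proves that $\cut$ is closed under $F_\Ps$, so
$\{j:F_\Ps^{(j)}(1)\in\cut\}$ is provably a cut. By (F3), we can construct its proofs
of $M_n\in\cut$ in time polynomial in $n$. Lemmas~\ref{lem:P} and~\ref{lem:bound}
turn them into proofs of $\Den_\Ps(2_n)$, and Theorem~\ref{thm:dense} applies.

(b) Let $\sigma_n$ say that $2_{M_n}$ exists. Write it as $\exists u\,\eta(n,u)$,
where the $\Delta_0$ formula $\eta$ says that $u$ bounds computations of $2_n$,
$M_n$ and $2_{M_n}$. By the proof of (a), $\rcas+\Ps$ has polynomial-size proofs of
$M_n\in\cut$, and hence of $\sigma_n$.

Suppose that $\sigma_n$ has an $\rcas$-proof of size $z$. Apply
Lemma~\ref{lem:herbrand} in the standard model, with $\alpha$ empty and
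$\psi(n)=\forall u\,\neg\eta(n,u)$. For some constant $c'$ and $K=2_{z^{c'}}$, no
$K$-dense set secures $\psi(n)$. The set $s=\{2_{2i}:i<2^K\}$ is sparse, so it is
$K$-dense by Lemma~\ref{lem:bound} with $F(m)=2m$. Hence $\eta(n,u)$ holds for some
$u\le\max s$. This gives $M_n<2^{K+1}\le2_{z^{c'}+2}$, so
$G_\Ps(n)\le z^{c'}+1\le z^{c'+1}$.

(c) By (F3) and the hypothesis, $\rcas$-proofs of $2_{n^d+d}\in\cut$, and hence of
$M_n\in\cut$, can be constructed in time polynomial in $n$. Conclude as in (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $\Ps=\RT^2_k(V,W)$, take $d$ from Lemma~\ref{lem:random}, and choose $i$ with
$2^i\ge d$. Since $F_\Ps(m)\ge2m$, we have $F_\Ps^{(i+1)}(m)\ge R_\Ps(dm)>2^m$ for
$m\ge1$. Hence $G_\Ps(n)\ge\lfloor2_n/(i+1)\rfloor$, and
Theorem~\ref{thm:general}(b) gives the speedup.
\end{proof}

The principles that are not tame all shorten proofs by the same amount, and
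Ramsey's theorem in higher arity shortens them no further.

\begin{corollary}
The following theories polynomially simulate each other with respect to $\api$
sentences:
\begin{enumerate}[(a)]
\item $\rcas+{}$`$\cut$ is closed under exponentiation';
\item $\rcas+\RT^2_k(V,W)$, for any true principle of this form that is not tame;
\item $\rcas+\crt$;
\item $\wkls+\RT^r_k$, for any fixed $r,k\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of these theories proves that $\cut$ is closed under exponentiation. For (b),
use Lemmas~\ref{lem:closure} and~\ref{lem:random} and closure under multiplication.
For (c) and (d), use Theorem~\ref{thm:ks}, as $\RT^r_k$ implies $\crt$. Conversely,
each of (b)--(d) follows from $\wkls+\Ps$ for a true Ramsey-like principle $\Ps$.
Since $R_\Ps$ is provably elementarily bounded, (a) proves that $\cut$ is closed
under $R_\Ps$. Apply Theorem~\ref{thm:general}(a).
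\end{proof}

In higher arity, Theorem~\ref{thm:general} leaves a problem about finite Ramsey
numbers and the provability of bounds on them. For a fixed $3$-uniform hypergraph
$H$, consider the principle that every $H$-free $3$-uniform hypergraph on an
unbounded set has an unbounded independent set. Its function $R_\Ps(m)$ is the
off-diagonal Ramsey number $r(H,m)$. Whether these numbers can have a growth rate
other than polynomial, quasipolynomial or exponential is listed as open in
\cite{CHNP}. We have not been able to answer the corresponding question about
proofs.

\begin{question}\label{q}
Let $\Ps$ be a true Ramsey-like principle of arity at least $3$. Must $\rcas+\Ps$
either be polynomially simulated by $\rcas$ with respect to $\api$ sentences or have
non-elementary speedup over it?
\end{question}

\end{document}
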